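\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The degree of the addition map]{The degree of the addition map for
generalized Lam\'e equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

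\begin{abstract}
We study linear differential equations of any order $N$ with elliptic
coefficients and meromorphic solutions. For arbitrary singular points and
local exponents, summing the divisors of the Floquet solutions defines an
addition map to a power of the torus. We compute its degree, both on the
family of all such equations and on the family of even ones. In each case
the degree is the trace of an explicit sum of products of Casimir operators.
For the Treibich--Verdier potential with any number of additional pairs of
apparent singularities of weights $l_j$, the even family has degree
\[
\prod_j(2l_j+1)\Big[\tfrac12\sum_{k=0}^3n_k(n_k+1)
+\tfrac23\sum_jl_j(l_j+1)\Big].
\]
The formulas of Chen, Kuo and Lin are the cases of no pair and of one pair
of weight $\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $\tau$ in the upper half plane, and put $\Lambda=\Z+\Z\tau$,
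$E=\C/\Lambda$ and $(\omega_0,\dots,\omega_3)=(0,1,\tau,1+\tau)$. We write
$\wp(z),\zeta(z),\sigma(z)$ for the Weierstrass functions,
$\eta(\omega)=\zeta(z+\omega)-\zeta(z)$ for the quasi-periods, and
$E[2]=\{\omega_k/2\}$. A meromorphic function $f\not\equiv0$ is \emph{of the
second kind} if $f(z+\omega)=\xi(\omega)f(z)$ for a character $\xi$ of
$\Lambda$, called its \emph{multiplier}. For such $f$ we set
\[
s(f):=\sum_{p\in E}\operatorname{ord}_p(f)\,p\in E .
\]

Our starting point is the even generalized Lam\'e equation
\begin{equation}\label{GLE}
\begin{split}
y''=\Big[&\sum_{k=0}^3n_k(n_k+1)\wp(z+\tfrac{\omega_k}2)
+\sum_{j=1}^gl_j(l_j+1)\big(\wp(z+p_j)+\wp(z-p_j)\big)\\
&+\sum_{j=1}^gA_j\big(\zeta(z+p_j)-\zeta(z-p_j)\big)+B\Big]y .
\end{split}
\end{equation}
Here $n_k\in\Z_{\ge0}$, $l_j\in\frac12\Z_{>0}$, the points $\pm p_j$ are
distinct, and $(A_j,B)$ runs over the parameters for which no logarithms
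occur. Adding up the zeros and poles of a common eigenfunction of the
monodromy gives the \emph{addition map} from the spectral curve of
\eqref{GLE} to $E$.

Lin and Wang \cite{LW} found that this map has degree $n(n+1)/2$ for the
Lam\'e equation. Chen, Kuo and Lin \cite{CKL} proved that the degree is
$\frac12\sum n_k(n_k+1)$ for $g=0$, the number familiar from the tangential
covers of Treibich and Verdier \cite{TV}, and that it is $\sum n_k(n_k+1)+1$
for $g=1$, $l_1=\frac12$. More recently, Chou, Wang and Wu \cite{CWW}
computed the degree on the curve of all second order equations, even or not,
with arbitrary poles and complex weights. Kuo and Liang \cite{KL} studied
the non-even component for $g=1$, $l_1=\frac12$, $n_1=n_2=n_3=0$. These
results leave two questions.
\begin{enumerate}
\item What is the degree for the even family \eqref{GLE} in general?
\item What is the degree for equations of order $N\ge3$, even or not, where
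the spectral curve becomes a variety of higher dimension?
\end{enumerate}
We answer both, for every $\tau$ and every position of the singularities.

By a \emph{Picard equation} we mean an equation
\begin{equation}\label{Pic}
y^{(N)}+u_1(z)y^{(N-1)}+\dots+u_N(z)y=0
\end{equation}
with elliptic coefficients whose solutions are all meromorphic in $\C$. It
is the same thing as an $N$-dimensional $\Lambda$-invariant space $U$ of
meromorphic functions. It is \emph{even} if $U$ is also invariant under
$z\mapsto-z$. Equation \eqref{GLE} becomes an even Picard equation when $y$
is multiplied by $\prod_j(\wp(z)-\wp(p_j))^{l_j}$.

Let $e_1>\dots>e_N$ be the orders at $p$ of the nonzero elements of $U$. The
\emph{signature} of $U$ at $p$ is the weakly decreasing vector
$\lambda_p=(e_j-N+j)_{j=1}^N$. The Wronskian $W(U)$ has order
$|\lambda_p|:=\sum_j\lambda_{p,j}$ at $p$, and it is of the second kind, so
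$\sum_{p\in E}|\lambda_p|=0$. We call any finitely supported family
$\bl=(\lambda_p)_{p\in E}$ of signatures with this property a \emph{type of
order $N$}.

Let $Y_\bl$ be the set of tuples $([f_1],\dots,[f_N])$ of lines of functions
of the second kind which have distinct multipliers and span a space of type
$\bl$. Tuples which differ by a common factor $e^{cz}$ are identified. The
addition map is
\[
\sigma_\bl=(s(f_1),\dots,s(f_N)):\ Y_\bl\to
A_\bl:=\Big\{s\in E^N:\sum_is_i=\sum_p|\lambda_p|\,p\Big\}\cong E^{N-1}.
\]
Let $V_\lambda$ be the irreducible $GL_N$-module of highest weight
$\lambda$, and let $H(\bl)$ be the zero weight space of
$V(\bl)=\bigotimes_pV_{\lambda_p}$. With $X_{ab}$ the matrix units and
$(p)$ indicating the tensor factor, put
\begin{equation}\label{C}
C_{\{a,b\}}=\tfrac12\sum_p(X_{ab}X_{ba}+X_{ba}X_{ab})^{(p)} .
\end{equation}

Section 3 gives $Y_\bl$ its scheme structure and defines the \emph{regular}
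points of $A_\bl$. They form the complement of finitely many explicit
translates of subtori. The degree is the length of the fibre over any
regular point, and is $0$ if that fibre is empty.

\begin{theorem}\label{main}
For every type $\bl$ of order $N$, the map $\sigma_\bl$ is finite and flat
over the regular points, its general fibre is reduced, and
\[
\deg\sigma_\bl=\frac1{N!}\sum_{(\alpha_1,\dots,\alpha_{N-1})}
\Tr\big(C_{\alpha_1}\cdots C_{\alpha_{N-1}}\,\big|\,H(\bl)\big).
\]
The sum is over all ordered lists of edges which form a spanning tree of the
complete graph on $\{1,\dots,N\}$.
\end{theorem}

A type is \emph{even} if $\lambda_{-p}=\lambda_p$. The parities of its
exponents at the half periods determine an integer $r\le N/2$, given in
\eqref{r}, and there is no even equation of type $\bl$ unless $r\ge0$. Let
$Y^\ev_\bl$ be the set of even Picard equations of type $\bl$, together with
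lines $[f_1],\dots,[f_r]$ of solutions of the second kind such that the $2r$
functions $f_i(\pm z)$ have distinct multipliers. The addition map is now
\[
\sigma_\bl^\ev=(s(f_1),\dots,s(f_r)):\ Y_\bl^\ev\to A_\bl^\ev:=E^r .
\]

\begin{theorem}\label{main-even}
For every even type $\bl$ with $r\ge0$, the map $\sigma^\ev_\bl$ is finite
and flat over the regular points, and
\[
\deg\sigma^\ev_\bl=\frac1{r!}\Tr\Big(\sum_{(\alpha_1,\dots,\alpha_r)}
C^\ev_{\alpha_1}\cdots C^\ev_{\alpha_r}\,\Big|\,H^\ev(\bl)\Big).
\]
The space $H^\ev(\bl)$, the operators $C^\ev_\alpha$ and the range of
summation are given in Section \ref{modules}. If $N-2r\le1$, the general
fibre is reduced.
\end{theorem}

For $N-2r\ge2$ we count points with multiplicity and make no claim about
reducedness. The case $N=2$, $r=1$ answers question (1) and contains both
formulas of \cite{CKL}.

\begin{corollary}\label{cor}
For every $\tau$ and all $p_j$, the general fibre of the addition map of
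\eqref{GLE} consists of exactly
\[
\prod_{j=1}^g(2l_j+1)\cdot\Big[\frac12\sum_{k=0}^3n_k(n_k+1)
+\frac23\sum_{j=1}^gl_j(l_j+1)\Big]
\]
distinct points.
\end{corollary}

For $N=2$, Theorem \ref{main} falls within the setting of \cite{CWW}. That
paper also allows non-apparent singularities, which we do not consider.

The proof in \cite{CKL} lets singular points collide. We keep them fixed and
lower the order of the equation instead. For a signature of length $N$ and
for a type, put
\[
\cas(\lambda)=\sum_{j=1}^N\lambda_j(\lambda_j+N+1-2j),\qquad
q(\bl)=\tfrac12\sum_{p\in E}\cas(\lambda_p).
\]
Thus $\cas(\lambda)$ is the eigenvalue of $\sum_{a,b}X_{ab}X_{ba}$ on
$V_\lambda$. Both main theorems follow from the next result, in which
$c^\bl_{\bmu\bnu}$ and $b^\bl_{\bmu\bnu}$ are the branching multiplicities
\eqref{cmult} and \eqref{bmult}.

\begin{theorem}\label{rec}
For $N\ge2$, respectively $r\ge1$, we have
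\begin{align}
2\deg\sigma_\bl&=\sum_{m=1}^{N-1}\binom{N-2}{m-1}\sum_{\bmu,\bnu}
c^\bl_{\bmu\bnu}\,\kappa\,\deg\sigma_\bmu\deg\sigma_\bnu,\label{recA}\\
\deg\sigma^\ev_\bl&=\sum_{m=1}^{r}2^{m-1}\binom{r-1}{m-1}\sum_{\bmu,\bnu}
b^\bl_{\bmu\bnu}\,\kappa^\ev\deg\sigma_\bmu\deg\sigma^\ev_\bnu,\label{recB}
\end{align}
where $\bmu$ has order $m$, $\bnu$ has order $N-m$, respectively $N-2m$, and
\[
\kappa=q(\bl)-q(\bmu)-q(\bnu),\qquad
\kappa^\ev=\tfrac12q(\bl)-q(\bmu)-\tfrac12q(\bnu).
\]
\end{theorem}

To prove it we restrict the addition map to a curve and express its degree
as a sum of residues at infinity. The function $c-\zeta(s)$ used for this is
the spectral parameter of Krichever \cite{Kr}, which is also basic in
\cite{TV,LW}. At infinity the equation splits into equations of lower order,
and we count the ways of gluing these back together with the transversality
theorem of Mukhin, Tarasov and Varchenko \cite{MTV}. In order two, rescaled
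limits of a related kind appear in \cite{ThV,CWW}. Fixed points of
symmetries on the relevant Schubert problems were studied by Purbhoo
\cite{Pu}. Higher dimensional analogues of Hermite's curve occur in
\cite{FV,CEO}, in connection with quantum integrable systems.

Section 2 treats the monodromy of even equations and defines the modules
used above. Section 3 shows that the addition map is finite and flat.
Section 4 solves the local gluing problem, and Section 5 applies it to the
points at infinity. The theorems are proved in Section 6.

\section{Monodromy and local exponents}

\subsection{Even equations}
Let $\bl$ be an even type. The letter $w$ always denotes one of the four
points $\omega_k/2$. Let $N_w^+$ and $N_w^-$ be the numbers of even and of
odd exponents $e_j$ at $w$, and put $\delta_w=N_w^+-N_w^-$. Define
signatures $\lambda_w^\pm$ of lengths $N^\pm_w$ by writing these exponents as
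\[
2(\lambda^+_{w,j}+N_w^+-j)\qquad\text{and}\qquad
2(\lambda^-_{w,j}+N_w^--j)+1 .
\]
Substitution into $|\lambda|=\sum e_j-\binom N2$ and
$\cas(\lambda)=\sum(e_j-\frac{N-1}2)^2-\frac{N^3-N}{12}$ gives
\begin{align}
|\lambda_w|&=2|\lambda_w^+|+2|\lambda_w^-|+\tfrac12\delta_w(\delta_w-1),
\label{size}\\
\tfrac14\cas(\lambda_w)&=\cas(\lambda_w^+)+\cas(\lambda_w^-)
+\tfrac{\delta_w-1}2\big(|\lambda_w^+|-|\lambda_w^-|\big)
+\tfrac N8\delta_w(\delta_w-1).\label{cas}
\end{align}

The reflections $\iota_w:z\mapsto2w-z$ generate $G=\Lambda\rtimes\{\pm1\}$.
The characters of $G$ are the eight vectors $\chi=(\chi_w)\in\{\pm1\}^4$
with $\prod\chi_w=1$. Up to sign they form an orthogonal basis of
$\mathbb R^4$. Put
\begin{equation}\label{r}
\varepsilon_\chi=\tfrac14\sum_w\chi_w,\quad
m_\chi=\max\Big(0,\tfrac14\sum_w\chi_w\delta_w\Big),\quad
r=\tfrac12\Big(N-\sum_\chi m_\chi\Big).
\end{equation}
Then $\delta_w=\sum_\chi m_\chi\chi_w$. These numbers are integers. Indeed,
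$\sum_w|\lambda_w|$ is even, hence so is $\sum_wN_w^-$, and therefore $4$
divides $\sum_w\chi_w(N-2N_w^-)$. Moreover
$\sum m_\chi\equiv\delta_w\equiv N$ modulo $2$.

Let $E^+$ contain one point of each pair $\pm p$ in $E\setminus E[2]$. By
\eqref{size} and orthogonality,
\begin{equation}\label{total}
\sum_{p\in E^+}|\lambda_p|+\sum_w\big(|\lambda_w^+|+|\lambda_w^-|\big)
=\sum_\chi m_\chi(\varepsilon_\chi-m_\chi).
\end{equation}

\begin{lemma}\label{mono}
If an even Picard equation of type $\bl$ exists, then $r\ge0$. For a point
of $Y_\bl^\ev$, the solution space is
\[
U=\bigoplus_{i=1}^r\langle f_i(z),f_i(-z)\rangle\oplus\bigoplus_\chi R_\chi ,
\]
where $\dim R_\chi=m_\chi$ and $G$ acts on $R_\chi$ by the character $\chi$.
\end{lemma}

\begin{proof}
The trace of $\iota_w$ on $U$ is $\delta_w$. An irreducible
finite-dimensional $G$-module is a character or is induced from $\Lambda$,
and in the second case all $\iota_w$ have trace $0$. By orthogonality,
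$\chi$ occurs at least $m_\chi$ times as a composition factor of $U$. So
$r\ge0$.

For a point of $Y^\ev_\bl$, these factors and the $r$ induced modules
$\langle f_i(\pm z)\rangle$ exhaust $U$. The multiplier $\xi_i$ of $f_i$
satisfies $\xi_i^2\ne1$, and $\chi|_\Lambda$ determines $\chi$ up to sign.
Hence, if $m_\chi>0$, the generalized eigenspace $R_\chi$ of $\Lambda$ for
$\chi|_\Lambda$ is a $G$-module all of whose factors are $\chi$. The
involution $\iota_w$ has the single eigenvalue $\chi_w$ on it, and so acts
as a scalar.
\end{proof}

\subsection{The modules attached to an even type}\label{modules}
Assume $r\ge0$. Index a basis $(v_a)$ of $\C^N$ by
\[
\cI=\{\pm1,\dots,\pm r\}\sqcup\bigsqcup_\chi\cI_\chi,\qquad|\cI_\chi|=m_\chi .
\]
Let $\iota_w$ act on $\C^N$ by $v_{\pm i}\mapsto v_{\mp i}$, and by
$v_a\mapsto\chi_wv_a$ for $a\in\cI_\chi$. Its centralizer is
$GL_{N_w^+}\times GL_{N_w^-}$. Put
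\[
V^\ev(\bl)=\bigotimes_{p\in E^+}V_{\lambda_p}\otimes
\bigotimes_w\big(V_{\lambda_w^+}\otimes V_{\lambda_w^-}\big).
\]
Let $\mathsf M=(\C^*)^r\times\prod_\chi GL_{m_\chi}$, where the $i$-th factor
$\C^*$ multiplies $v_i$ and $v_{-i}$ by the same scalar. This group lies in
all four centralizers, so it acts diagonally on $V^\ev(\bl)$. We define
$H^\ev(\bl)$ as the subspace on which it acts by the character
$\prod_\chi\det_\chi^{\varepsilon_\chi-m_\chi}$.

In the factor $w$ put $F_{ab}=\frac12(X_{ab}+\iota_wX_{ab}\iota_w)$. For
$a\ne b$ in $\cI$ define
\begin{equation}\label{Cev}
\begin{split}
C^\ev_{\{a,b\}}={}&\tfrac12\sum_{p\in E^+}(X_{ab}X_{ba}+X_{ba}X_{ab})^{(p)}
+\sum_w(F_{ab}F_{ba}+F_{ba}F_{ab})^{(w)}\\
&+\mathbf 1_{b=-a}\sum_w(\delta_w-1)\big(F_{ab}^{(w)}+\tfrac14\delta_w\big).
\end{split}
\end{equation}
The last term is present only for the pairs $\{i,-i\}$.

Let $c_1,\dots,c_r$ be coordinates on $\C^r$. Put $c_{-i}=-c_i$, and $c_a=0$
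for $a\in\cI_\chi$. To $\alpha=\{a,b\}$ attach the linear form
$\pm(c_a-c_b)$. The sum in Theorem \ref{main-even} runs over all ordered
lists of $r$ pairs whose forms are linearly independent. This sum commutes
with $\mathsf M$, because the pairs $\{i,a\}$ with $a\in\cI_\chi$ enter only
through $\sum_{a\in\cI_\chi}C^\ev_{\{i,a\}}$. So it preserves $H^\ev(\bl)$.

\subsection{Branching multiplicities}
Brackets denote multiplicities under restriction to block diagonal
subgroups. For types $\bmu,\bnu$ of orders $m$ and $N-m$, set
\begin{equation}\label{cmult}
c^\bl_{\bmu\bnu}=\prod_{p\in E}[V_{\lambda_p}:V_{\mu_p}\otimes V_{\nu_p}].
\end{equation}
In the even case, let $\bmu$ be any type of order $m\le r$, and let $\bnu$
be an even type of order $N-2m\ge0$ with the same $\delta_w$ as $\bl$. Set
\begin{equation}\label{bmult}
b^\bl_{\bmu\bnu}=\prod_{p\in E^+}
[V_{\lambda_p}:V_{\mu_p}\otimes V_{\mu_{-p}}\otimes V_{\nu_p}]
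\prod_w[V_{\lambda_w^+}\otimes V_{\lambda_w^-}:
V_{\mu_w}\otimes V_{\nu_w^+}\otimes V_{\nu_w^-}].
\end{equation}
In the factor $w$ the subgroup is
$GL_m\times GL_{N_w^+-m}\times GL_{N_w^--m}$, with $GL_m$ embedded
diagonally in $GL_{N_w^+}\times GL_{N_w^-}$.

\section{The addition map as a finite morphism}

We treat $Y_\bl$ (the \emph{unrestricted case}) and $Y_\bl^\ev$ together. A
superscript $\bullet$ is either absent or equal to $\ev$.

\subsection{The scheme structure}
Fix a finite set $\Sigma=-\Sigma$ containing $E[2]$ and the support of
$\bl$. Fix an even integer $h\ge N$ such that all entries of $\bl$ are at
least $-h$, and put $d=h|\Sigma|$. Let
\[
\Xi=\Big\{\sum_{p\in\Sigma}n_p\,p:\ n_p\in\Z,\ |n_p|\le Nd\Big\}\subset E,
\qquad J=\C[z]/(z^M),
\]
where $M\ge3(Nd+N)$ is even. We keep the same $\Sigma,h,\Xi,J$ for all types
of lower order that occur below.

A point of $A_\bl$ is \emph{regular} if its coordinates are distinct and
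$\sum_{i\in I}s_i\notin\Xi$ for every proper nonempty subset $I$. A point of
$A^\ev_\bl$ is \emph{regular} if $\sum\epsilon_is_i\notin\Xi$ for every
nonzero $\epsilon\in\{0,\pm1\}^r$.

Let $\mathcal F$ be the set of lines spanned by the functions
\begin{equation}\label{ansatz}
f(z)=e^{cz}\,\frac{\prod_{j=1}^d\sigma(z-a_j)}{\Theta(z)},\qquad
\Theta(z)=\prod_{p\in\Sigma}\sigma(z-p)^h .
\end{equation}
These are all the functions of the second kind whose poles lie in $\Sigma$
and have order at most $h$. The number $s=\sum a_j-h\sum p$ lifts $s(f)$ to
$\C$, and the multiplier is $e^{c\omega-\eta(\omega)s}$. The pair $(s,c)$ is
defined modulo the vectors $(\omega,\eta(\omega))$. By Legendre's relation,
its class and the multiplier determine each other.

For $x\in\C$, the function $c-\zeta(s-x)$ is therefore well defined where
$s(f)\ne x$ in $E$. Two such functions differ by an elliptic function of
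$s$. They make $\mathcal F$ an algebraic bundle of affine lines over
$\Sym^dE$, on which $f'/f$ depends rationally.

Let $L_\chi$ be the space of meromorphic functions with the same bound on
the poles on which $G$ acts by $\chi$. There is a nonzero function
transforming by $\chi$, namely a product of functions
$\sqrt{\wp-\wp(\omega_k/2)}$, and its order at $w$ is odd exactly when
$\chi_w=-1$. All others are its multiples by rational functions of $\wp$.
Hence $\dim L_\chi=d/2+\varepsilon_\chi$.

Define smooth varieties
\[
\cP\subset\mathcal F^N/\C,\qquad
\cP^\ev\subset\mathcal F^r\times\prod_\chi\Gr(m_\chi,L_\chi)
\]
by the open condition that the multipliers of the $f_i(z)$, respectively of
the $f_i(\pm z)$, are distinct. Here $\C$ acts by the common factor
$e^{cz}$. A point of $\cP^\bullet$ spans an $N$-dimensional space $U$. The
signatures of $\Theta U$ at the points of $E$ are partitions whose sizes add
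up to $Nd$. So for $p\in\Sigma$ we obtain a map
\[
j_p:\cP^\bullet\to\Gr(N,J),\qquad U\mapsto z^h\,U(p+z)\bmod z^M .
\]
It is holomorphic and rational, hence a morphism.

For a partition $\lambda$ let $\Omega^\circ_\lambda\subset\Gr(N,J)$ be the
Schubert cell of spaces with signature $\lambda$ at $0$, and let
$\Omega_\lambda$ be its closure. Put $\mathbf e=\{\lambda_j+N-j\}$. The
spaces $U(x,y)$ with a basis
\begin{equation}\label{chart}
z^e+\sum_{i<e,\ i\notin\mathbf e}x_{ei}z^i
+\sum_{i>e,\ i\notin\mathbf e}y_{ei}z^i\qquad(e\in\mathbf e)
\end{equation}
form an affine chart, in which $\Omega_\lambda^\circ$ is given by the
$|\lambda|$ equations $x=0$. The involution $\iota:z\mapsto-z$ multiplies
each coordinate by $(-1)^{e-i}$. Its fixed locus in the chart is open in
$\Gr(N^+,J^+)\times\Gr(N^-,J^-)$, where $J^\pm$ are the even and odd parts
of $J$. It meets the cell in
$\Omega^\circ_{\lambda^+}\times\Omega^\circ_{\lambda^-}$.

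Write $\lambda+h$ for $(\lambda_j+h)_j$. We define the scheme
\begin{equation}\label{Y}
Y^\bullet_\bl=\bigcap_{p\in\Sigma}j_p^{-1}(\Omega^\circ_{\lambda_p+h})
\subset\cP^\bullet .
\end{equation}
Since the sizes add up to $Nd$, the conditions in \eqref{Y} force signature
$0$ outside $\Sigma$. For the same reason the cells may be replaced by their
closures. So $Y_\bl^\bullet$ is closed in $\cP^\bullet$. Its points are those
described in the introduction; in the even case this is Lemma \ref{mono}.

The scheme $Y_\bl$ is locally given by $Nd$ equations, and
$\dim\cP=Nd+N-1$. By \eqref{total}, $Y^\ev_\bl$ is locally given by
$Nd/2+\sum m_\chi(\varepsilon_\chi-m_\chi)=\dim\cP^\ev-r$ equations. Thus
\begin{equation}\label{count}
Y_\bl^\bullet\text{ is locally given by }
\dim\cP^\bullet-\dim A_\bl^\bullet\text{ equations.}
\end{equation}

The zero divisor of $W(\Theta U)$ defines a morphism $\cP\to\Sym^{Nd}E$. On
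the scheme $Y_\bl$ this divisor contains $\sum_\Sigma(|\lambda_p|+Nh)p$,
which has the same degree, so it is constant. By Abel's theorem,
$\sigma_\bl$ maps to $A_\bl$ as a morphism of schemes.

\subsection{Splitting at infinity}
Put $\Delta_B=\prod_{i<j,\ i,j\in B}(\partial_j-\partial_i)$, where
$\partial_i=\partial/\partial z_i$. The Wronskian of $(g_i)_{i\in B}$ is
$\Delta_B\prod g_i(z_i)$ evaluated at $z_i=z$. Suppose that
$U=\bigoplus_be^{c_bz}U_b$, where the $c_b$ are distinct and $U_b$ has the
basis $(g_i)_{i\in B_b}$. Then, up to a nonzero constant and an exponential
factor, $W(U)$ equals
\begin{equation}\label{Wr}
\Big[\prod_{b<b'}\ \prod_{i\in B_b,\ j\in B_{b'}}
\Big(1+\frac{\partial_j-\partial_i}{c_{b'}-c_b}\Big)
\prod_b\Delta_{B_b}\prod_ig_i(z_i)\Big]_{z_1=\dots=z_N=z}.
\end{equation}
If the $g_i$ are holomorphic and converge, and all $c_{b'}-c_b\to\infty$,
then \eqref{Wr} converges to the product of the Wronskians of the limiting
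families.

Consider a punctured branch of an algebraic curve in $Y^\bullet_\bl$, with
local parameter $v\to0$. After replacing $v$ by a root, we may assume that
the zeros $a_j$ in \eqref{ansatz} are holomorphic at $v=0$ for each $f_i$.
The constants $c_i$ are then meromorphic, where in the unrestricted case we
normalize one of them to be $0$. In the even case put $f_{-i}(z)=f_i(-z)$
and $c_{-i}=-c_i$. Also choose bases $(f_a)_{a\in\cI_\chi}$ of the $R_\chi$
which converge to bases, and put $c_a=0$; here $s(f_a)\in E[2]$.

Group the indices into \emph{blocks}, with $a,b$ in the same block if
$c_a-c_b$ is bounded. For each block $B$ choose $c_B$ among its $c_a$, and
write $U=\bigoplus_Be^{c_Bz}U_B(v)$.

\begin{lemma}\label{split}
Each $U_B(v)$ converges to a space of dimension $|B|$. Its type $\bmu_B$ is
supported in $\Sigma$ and has entries at least $-h$. Moreover
\[
\sum_B|\mu_{B,p}|=|\lambda_p|,\qquad
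\lim_{v\to0}\sum_{a\in B}s(f_a)=\sum_p|\mu_{B,p}|\,p\in\Xi .
\]
\end{lemma}

\begin{proof}
The space $\Theta U_B(v)$ has a basis of entire functions which is
holomorphic at $v=0$. If a linear combination of it vanishes at $v=0$,
replace one basis element by that combination divided by $v$. This lowers
the order in $v$ of the Wronskian. After finitely many steps the basis stays
independent at $v=0$, and it spans a $\Lambda$-invariant limit $U_B(0)$ after
division by $\Theta$.

By \eqref{Wr} and Hurwitz's theorem, the product of the entire functions
$W(\Theta U_B(0))$ has the same divisor as $W(\Theta U)$. This gives the
assertions on $\bmu_B$. The quotient of the Wronskian of $(f_a)_{a\in B}$ by
$\prod_{a\in B}f_a$ is elliptic, so $s(W(U_B(v)))=\sum_{a\in B}s(f_a)$. Now
let $v\to0$. The integers $|\mu_{B,p}|$ are at least $-Nh$ and have sum
zero, so the limit lies in $\Xi$.
\end{proof}

\begin{proposition}\label{finite}
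The map $\sigma^\bullet_\bl$ is finite and flat over the regular points.
\end{proposition}

\begin{proof}
Take a branch whose image tends to a regular point. By Lemma \ref{split}
there is only one block. In the even case this is because a block with
unbounded $c_B$ contains no pair $\pm i$ and no index in any $\cI_\chi$, so
it would give a relation $\sum\epsilon_is_i\in\Xi$. Thus the $c_i$ converge.
The limiting multipliers are distinct because the image point is regular.
The branch therefore converges in $\cP^\bullet$, hence in $Y^\bullet_\bl$.
This proves properness.

On a fibre we can fix a lift of $s_1$ and, in the unrestricted case,
normalize $c_1=0$. For $z_0\notin\Sigma+\Lambda$, the values $u_j(z_0)$ of
the coefficients of \eqref{Pic} are then holomorphic functions on the
compact fibre, so they are locally constant. Each equation gives only
finitely many points of $Y^\bullet_\bl$. Hence the fibres are finite.

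By \eqref{count}, $Y^\bullet_\bl$ is then a local complete intersection of
pure dimension $\dim A^\bullet_\bl$ over the regular points. A finite
morphism from such a scheme to a smooth variety of the same dimension is
flat.
\end{proof}

We use the following standard facts \cite[Ch.~14]{Fu}. Let $\mathcal S$ be
the tautological bundle. The class of $\Omega_\lambda$ is the Schur
polynomial $\mathsf s_\lambda(\mathcal S^*)$, that is, the character of
$V_\lambda$ evaluated at the Chern roots of $\mathcal S^*$. Let $D_\mu$ be
the closure of $\{y=0\}$ in the chart \eqref{chart} for $\mu$. Then
$\int_{D_\mu}\mathsf s_\lambda(\mathcal S^*)$ is $1$ for $\lambda=\mu$ and
$0$ otherwise.

\begin{lemma}\label{base}
For $N=1$, $Y_\bl$ is one reduced point. For $r=0$, the scheme $Y^\ev_\bl$
has length $\dim H^\ev(\bl)$, and it is reduced if $N\le1$.
\end{lemma}

\begin{proof}
For $N=1$ we have $\cP=\Sym^dE$, and \eqref{Y} prescribes the divisor.

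For $r=0$ we have $\cP^\ev=\prod\Gr(m_\chi,L_\chi)$, and $Y^\ev_\bl$ is
finite by Proposition \ref{finite}. Its length is therefore the integral of
the product of the pulled back Schubert classes. This product is the
character of the $\mathsf M$-module $V^\ev(\bl)\otimes\det^{d/2}$, evaluated
at the Chern roots of the $\mathcal S_\chi^*$. The integral is the
multiplicity of $\prod\det_\chi^{\dim L_\chi-m_\chi}$ in this module, which
is $\dim H^\ev(\bl)$. For $N\le1$ the equations are linear.
\end{proof}

\section{A local limiting problem}

Let $\theta=(1,0)$ or $\theta=(1,-1,0)$, and let $N=\sum N_b$. Let $\lambda$
and $\mu_b$ be partitions with at most $N$ and $N_b$ parts such that
$\sum|\mu_b|=|\lambda|$. We assume $M\ge3(|\lambda|+N)$. Let $(x,y)$ be the
coordinates \eqref{chart} for all the $\mu_b$ together, and let $U_b(x,y)$
be the corresponding spaces of polynomials. We study the analytic space
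\[
\mathcal Z=\Big\{(u,x,y):\ u\ne0,\
\bigoplus_be^{\theta_bz/u}U_b(x,y)\in\Omega_\lambda^\circ\Big\},
\]
where the sum is required to be direct in $J$. There are two versions.
\begin{itemize}
\item[(i)] The coordinates are unrestricted. Put
$n=[V_\lambda:\bigotimes_bV_{\mu_b}]$.
\item[(ii)] We have $\theta=(1,-1,0)$ and
$(\mu_1,\mu_2,\mu_3)=(\mu,\mu,\nu)$, with $N_1=N_2=m$. The partition $\nu$
has $m$ fewer exponents of each parity than $\lambda$. The coordinates are
restricted to the linear subspace $U_2=\iota U_1$, $U_3=\iota U_3$. Put
$n=[V_{\lambda^+}\otimes V_{\lambda^-}:V_\mu\otimes V_{\nu^+}\otimes V_{\nu^-}]$.
\end{itemize}

\begin{proposition}\label{glue}
Near any point $(0,0,y^0)$, the analytic space $\mathcal Z$ is the disjoint
union of the parts $u\ne0$ of $n$ graphs $x=\varphi_i(u,y)$. Each
$\varphi_i$ is holomorphic near $(0,y^0)$ and satisfies $\varphi_i(0,y)=0$.
\end{proposition}

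The curve $\vartheta\mapsto e^{\vartheta z}$ is a rational normal curve in
$\mathbb P(J)$. Its osculating flag at a finite point $\vartheta$ consists
of the spaces $e^{\vartheta z}\C[z]_{\le e}$. Its osculating flag at
$\infty$ consists of the spaces $z^eJ$, and this is the flag that defines
$\Omega_\lambda$. We need the following result.\medskip

\noindent\textbf{Theorem 4.A} (\cite{MTV})\textbf{.} \emph{Consider Schubert
varieties in $\Gr(N,J)$ for the flags osculating at distinct points of
$\mathbb R\cup\{\infty\}$. If their codimensions add up to $\dim\Gr(N,J)$,
then their scheme-theoretic intersection is finite and reduced.}

\begin{proof}[Proof of Proposition \ref{glue}]
Put $\Psi(x,y)=\bigoplus_be^{\theta_bz}U_b(x,y)$.

\textbf{Step 1.} We show that $x\mapsto\Psi(x,0)$ meets $\Omega_\lambda$ in
exactly $n$ points, all in $\Omega^\circ_\lambda$, and transversally.

Consider (i) first. The spaces $e^{\theta_bz}\C[z]_{<|\lambda|+N}$ are
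independent in $J$, because their sum is the solution space of an equation
with constant coefficients of order at most $M$. So $\Psi(\cdot,0)$ extends
to a closed embedding of $D=\prod_bD_{\mu_b}$ into $\Gr(N,J)$, and $\Psi$ is
defined near $\{y=0\}$.

On $D$, the expression \eqref{Wr} is a nonzero polynomial of degree at most
$\sum|\mu_b|=|\lambda|$, and of smaller degree on the boundary of the open
cell of $D$. It vanishes at $0$ to order at least $|\lambda|$ on
$\Omega_\lambda$, and to higher order on
$\Omega_\lambda\setminus\Omega_\lambda^\circ$. Hence every intersection
point lies in both open cells.

Let $e^{(1)}<\dots<e^{(N_b)}$ be the exponents of $\mu_b$. The image of $D$
lies in the Schubert variety
\[
S_b=\big\{U:\ \dim\big(U\cap e^{\theta_bz}\C[z]_{\le e^{(i)}}\big)\ge i
\text{ for all }i\big\},
\]
which has codimension $N_b(M-N)-|\mu_b|$. These codimensions and $|\lambda|$
add up to $N(M-N)$. By Theorem 4.A, $\Omega_\lambda\cap\bigcap_bS_b$ is
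finite and reduced, and so is its closed subscheme $\Omega_\lambda\cap D$.
This is the required transversality. The number of points is
$\int_D\mathsf s_\lambda(\bigoplus\mathcal S_b^*)=n$.

For (ii), note that $\Psi$ intertwines $\iota$ with the involution
$(U_1,U_2,U_3)\mapsto(\iota U_2,\iota U_1,\iota U_3)$. At a fixed
intersection point, $d\Psi$ is an equivariant isomorphism from the tangent
space of $D$ to the normal space of $\Omega_\lambda^\circ$. Taking
invariants, we see that $D'=D_\mu\times D_{\nu^+}\times D_{\nu^-}\subset D$
meets $\Omega_{\lambda^+}\times\Omega_{\lambda^-}\subset\Omega_\lambda$
transversally in $\Gr(N^+,J^+)\times\Gr(N^-,J^-)$. The two tautological
bundles pull back to $\mathcal S_1\oplus\mathcal S_3^\pm$. So the number of
points is
\[
\int_{D'}\mathsf s_{\lambda^+}\big((\mathcal S_1\oplus\mathcal S_3^+)^*\big)\,
\mathsf s_{\lambda^-}\big((\mathcal S_1\oplus\mathcal S_3^-)^*\big)=n .
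\]

\textbf{Step 2.} We construct the graphs. By Step 1 and the implicit
function theorem, near these $n$ points $\Psi^{-1}(\Omega_\lambda^\circ)$
consists of smooth graphs $x=\psi_i(y)$, with distinct $\psi_i(0)$.

For $\rho\in\C^*$, the substitution $z\mapsto z/\rho$ preserves
$\Omega^\circ_\lambda$. It multiplies the coordinate with indices $e,i$ in
\eqref{chart} by $\rho^{e-i}$. Denote this action by $\rho\cdot x$ and
$\rho\cdot y$. The weights of $x$ are positive and those of $y$ are
negative. The space $\mathcal Z$ is invariant under
$(u,x,y)\mapsto(\rho u,\rho\cdot x,\rho\cdot y)$. Hence it contains the
graphs of
\[
\varphi_i(u,y)=u\cdot\psi_i(u^{-1}\cdot y),
\]
and it is smooth along them. These functions have the stated properties, and
their graphs are disjoint for small $u\neq0$.

\textbf{Step 3.} We show that there are no other points. Let
$(u_k,x_k,y_k)\in\mathcal Z$ tend to $(0,0,y^0)$. We claim that
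$u_k^{-1}\cdot x_k$ is bounded.

If not, pass to a subsequence on which it tends to infinity, and choose
$\rho_k>0$ with $\|\rho_k\cdot x_k\|=1$. Then $\rho_k\to\infty$ and
$\rho_ku_k\to0$. Along a further subsequence, the rescaled points of
$\mathcal Z$ tend to $(0,x^*,0)$ with $x^*\ne0$. By \eqref{Wr},
$\prod_bW(U_b(x^*,0))$ vanishes at $0$ to order at least $\sum|\mu_b|$.
However, in a space of polynomials the $j$-th order of vanishing at $0$ is
at most the $j$-th degree. So $U_b(x^*,0)$ must have signature exactly
$\mu_b$ for each $b$. This means $x^*=0$, a contradiction.

Now $u_k^{-1}\cdot y_k\to0$, and every limit point of $u_k^{-1}\cdot x_k$ is
one of the points found in Step 1. Hence $(u_k,x_k,y_k)$ lies on one of the
graphs for large $k$.
\end{proof}

\section{The closure of $Y_{\boldsymbol\lambda}^\bullet$ along a curve}

Assume $N\ge2$ in the unrestricted case and $r\ge1$ in the even case. We fix
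the coordinates $s_3,\dots,s_N$, respectively $s_2,\dots,s_r$, and call them
\emph{frozen}. We choose them so that
\begin{equation}\label{generic}
\text{no nontrivial integral combination of them lies in }\Z\Sigma\subset E .
\end{equation}
This excludes only countably many hypersurfaces. We obtain a curve
$L\subset A^\bullet_\bl$, which contains regular points and is isomorphic to
$E$ through $s_1$.

Let $Y_L$ be the scheme-theoretic preimage of $L$. Let $\Gamma$ run over the
smooth projective models of the one-dimensional irreducible components of
$Y_L$, and let $n_\Gamma$ be the multiplicity of the component. Put
\[
t=c_1-c_2\quad\text{(unrestricted case)},\qquad t=c_1\quad\text{(even case)}.
\]
On $\Gamma$ this is a locally defined meromorphic function, unique up to an
additive constant. We call its poles the \emph{ends} of $\Gamma$.

\begin{lemma}\label{residue}
The sum $\sum_\Gamma n_\Gamma\sum_{\mathrm{ends}}\Res\,t\,ds_1$ equals
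$2\deg\sigma_\bl$ in the unrestricted case and $\deg\sigma_\bl^\ev$ in the
even case. Every $\Gamma$ on which $s_1$ is not constant has an end.
\end{lemma}

\begin{proof}
By Proposition \ref{finite},
$\deg\sigma_\bl^\bullet=\sum n_\Gamma\deg(s_1|_\Gamma)$. Components with
constant $s_1$ contribute nothing to either side. On the others, apply the
residue theorem to the meromorphic differential
\[
\big(t-\zeta(s_1)+\zeta(s_2)\big)ds_1,\qquad\text{respectively}\qquad
\big(t-\zeta(s_1)\big)ds_1 .
\]
In the first case $ds_2=-ds_1$. So the residues of $t\,ds_1$ on $\Gamma$ add
up to $2\deg(s_1|_\Gamma)$, respectively $\deg(s_1|_\Gamma)$.
\end{proof}

We now classify the ends. In the unrestricted case, let $I$ be a subset of
$\{1,\dots,N\}$ with $1\in I$ and $2\notin I$, and let $I_0$ be its
complement. In the even case, let $I\subset\{\pm1,\dots,\pm r\}$ satisfy
$1\in I$ and $I\cap(-I)=\emptyset$, and let $I_0=\cI\setminus(I\cup-I)$. The
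number of such sets with $|I|=m$ is
\begin{equation}\label{sets}
\binom{N-2}{m-1},\qquad\text{respectively}\qquad2^{m-1}\binom{r-1}{m-1}.
\end{equation}
Separating the functions indexed by $I$ and by $I_0$ gives a map
\[
\pi_I:\cP^\bullet\to\cP_I\times\cP^\bullet_{I_0}
\]
to the ambient varieties of two problems of lower order.

Call a pair $(\bmu,\bnu)$ as in \eqref{cmult} or \eqref{bmult}
\emph{admissible} if both types are supported in $\Sigma$, their entries are
at least $-h$, and for all $p$
\[
|\lambda_p|=|\mu_p|+|\nu_p|,\qquad\text{respectively}\qquad
|\lambda_p|=|\mu_p|+|\mu_{-p}|+|\nu_p| .
\]
There are finitely many admissible pairs, and the branching multiplicity
vanishes for every other pair. The frozen coordinates determine a point of
$A_\bmu$ and a point of $A^\bullet_\bnu$. Both are regular by
\eqref{generic}. Let $O(I,\bmu,\bnu)\subset\cP_I\times\cP_{I_0}^\bullet$ be
the product of the fibres over these two points. It is a finite scheme of
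length $\deg\sigma_\bmu\deg\sigma^\bullet_\bnu$.

\begin{proposition}\label{ends}
\begin{itemize}
\item[(1)] At each end, the blocks are $I,I_0$, respectively $I,-I,I_0$, for
a unique $I$ as above ($I_0$ may be empty in the even case). The map $\pi_I$
tends to a point $o$ of $O(I,\bmu,\bnu)$ for a unique admissible pair.
\item[(2)] Let $o\in O(I,\bmu,\bnu)$ have multiplicity $e(o)$. Then
\[
\sum n_\Gamma\cdot(\text{order of the pole of }t)
=e(o)\,c^\bl_{\bmu\bnu},\quad\text{respectively}\quad e(o)\,b^\bl_{\bmu\bnu},
\]
where the sum is over the ends belonging to $(I,o)$. If $e(o)=1$, then
$n_\Gamma=1$ for each of these ends.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{split} and \eqref{generic}. In the unrestricted case,
every block must contain $1$ or $2$. In the even case, every block with
unbounded $c_B$ must contain $1$ or $-1$. Since $t\to\infty$, the blocks are
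as stated. The limiting coordinates $s_a$ form the two regular points
described above. So the multipliers within each block stay distinct, and
$\pi_I$ converges. Lemma \ref{split} shows that the types of the limit form
an admissible pair.

(2) Choose lifts of the $s_a$ near $o$, and put $u=1/t$. Then $(u,\pi_I)$
identifies an open subset of $\cP^\bullet$ with the product of a small
punctured disc and a neighbourhood of $o$. Indeed, multipliers in different
blocks are distinct when $t$ is large. In these coordinates
\begin{equation}\label{UU}
U=e^{tz}U_I\oplus U_{I_0},\qquad\text{respectively}\qquad
U=e^{tz}U_I(z)\oplus e^{-tz}U_I(-z)\oplus U_{I_0},
\end{equation}
where $U_I$ and $U_{I_0}$ depend holomorphically on the point
$P\in\cP_I\times\cP_{I_0}^\bullet$ and not on $u$.

Let $x_p(P),y_p(P)$ be the coordinates \eqref{chart} of the jets of the
summands at $p$. We apply Proposition \ref{glue}, with all signatures
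shifted by $h$. In the unrestricted case we use (i) at each $p\in\Sigma$. In
the even case we use (i) at each $p\in\Sigma\cap E^+$ and (ii) at each $w$.
The shift does not change the multiplicities $n$, so their product is
$c^\bl_{\bmu\bnu}$, respectively $b^\bl_{\bmu\bnu}$.

It follows that, in our open set, $Y_L$ is the disjoint union of this number
of pieces. They are the parts $u\ne0$ of the analytic spaces $Z$ defined by
\[
x_p(P)=\varphi_{i_p}\big(u,y_p(P)\big)\quad\text{for all }p,
\]
together with the equations fixing the frozen coordinates. At $u=0$ these
equations define the scheme $O(I,\bmu,\bnu)$. By \eqref{count} their number
is $\dim(\cP_I\times\cP_{I_0}^\bullet)$. So each $Z$ is a complete
intersection curve near $(0,o)$. It is finite and flat of degree $e(o)$ over
the $u$-disc, and it is smooth if $e(o)=1$.

The degree $e(o)$ is the sum, over the branches of $Z$, of the multiplicity
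of the branch times the order of $u$ on it. Each punctured branch lies in a
one-dimensional component of $Y_L$, and $t\to\infty$ on it while $s_1$
converges. So the branches of the spaces $Z$ are exactly the ends belonging
to $(I,o)$. This proves (2).
\end{proof}

It remains to find the residue at an end. For a space $U$ with basis
$f_1,\dots,f_N$, put
\[
Q_U=\frac{\sum_iW(f_1,\dots,f_i'',\dots,f_N)}{W(f_1,\dots,f_N)} .
\]
This meromorphic function does not depend on the basis.

\begin{lemma}\label{Q}
If $U$ has signature $\lambda$ at $0$, then
$Q_U=(\cas(\lambda)-N|\lambda|)z^{-2}+O(z^{-1})$.
\end{lemma}

\begin{proof}
Take a basis $z^{e_j}(1+O(z))$. The coefficient of $z^{-2}$ is
\[
\sum_ie_i(e_i-1)\prod_{j\ne i}\frac{e_i-e_j-2}{e_i-e_j},
\]
which is $-\frac12$ times the sum of the finite residues of
$x(x-1)\prod_j(1-\frac2{x-e_j})$. Expanding the product, we get
\[
\sum_je_j(e_j-1)-2\sum_{i<j}(e_i+e_j-1)+4\tbinom N3 .
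\]
With $e_j=\lambda_j+N-j$, this is $\sum\lambda_j(\lambda_j+1-2j)$ plus a
constant. The constant is $0$, because $Q_U=0$ for $U=\C[z]_{<N}$.
\end{proof}

\begin{proposition}\label{asym}
At an end belonging to $(I,\bmu,\bnu)$, let $s_1^0$ be the limit of $s_1$.
Then $t\,(s_1-s_1^0)\to\kappa^\bullet$. Hence $\Res\,t\,ds_1$ is
$\kappa^\bullet$ times the order of the pole of $t$.
\end{proposition}

\begin{proof}
Write \eqref{UU} as $U=\bigoplus_be^{t\theta_bz}U_b$. Let $\bmu_b$ be the
type of the limit of $U_b$, and put $\phi_b=W(U_b)'/W(U_b)$. We work on
small fixed circles around the points of $\Sigma$, where the limiting
Wronskians have no zeros or poles.

Put $\partial_{(b)}=\sum_{i\in B_b}\partial_i$. The first product in
\eqref{Wr} is $1+t^{-1}\sum_b\gamma_b\partial_{(b)}+O(t^{-2})$, with
constants $\gamma_b$ depending only on $\theta$ and the $N_b$. The numerator
of $Q_U$ is obtained by inserting into \eqref{Wr} the further factor
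\[
\sum_b\sum_{i\in B_b}(t\theta_b+\partial_i)^2
=t^2\sum_bN_b\theta_b^2+2t\sum_b\theta_b\partial_{(b)}+\sum_i\partial_i^2 .
\]
The operator $\partial_{(b)}$ differentiates the factor $W(U_b)$. When we
divide, the terms $2(\sum\theta_b\phi_b)(\sum\gamma_b\phi_b)$ cancel, and we
are left with
\[
Q_U=t^2\sum_bN_b\theta_b^2+2t\sum_b\theta_b\phi_b
+2\sum_b\theta_b\gamma_b\phi_b'+\sum_bQ_{U_b}+O(t^{-1}).
\]

Apply $\sum_{p\in\Sigma}\frac1{2\pi i}\oint(z-p)(\,\cdot\,)\,dz$ to this
identity. The function $Q_U$ has poles only in $\Sigma$, so by Lemma \ref{Q}
the left side gives $2q(\bl)$. Likewise, the contribution of $Q_{U_b}$ tends
to $2q(\bmu_b)$. The function $\phi_b'$ gives $-\sum_p|\mu_{b,p}|=0$.

For large $t$ all zeros and poles of $W(U_b)$ lie inside the circles. So
$\phi_b$ gives the difference between $s(W(U_b))$ and its limit. For the
block $I$ this difference is $s_1-s_1^0$, since the other coordinates of the
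block are frozen. For $-I$ it is $-(s_1-s_1^0)$. The block $I_0$ has
$\theta_b=0$. Therefore
\[
t(s_1-s_1^0)\to q(\bl)-q(\bmu)-q(\bnu)
\]
in the unrestricted case, and
$2t(s_1-s_1^0)\to q(\bl)-2q(\bmu)-q(\bnu)$ in the even case.
\end{proof}

\section{The degree of the addition map}

\begin{proof}[Proof of Theorem \ref{rec}]
By Propositions \ref{ends} and \ref{asym}, the ends belonging to
$(I,\bmu,\bnu)$ contribute
\[
c^\bl_{\bmu\bnu}\,\kappa\deg\sigma_\bmu\deg\sigma_\bnu,
\qquad\text{respectively}\qquad
b^\bl_{\bmu\bnu}\,\kappa^\ev\deg\sigma_\bmu\deg\sigma^\ev_\bnu
\]
to the sum in Lemma \ref{residue}. Now sum over $I$ using \eqref{sets}.
\end{proof}

\begin{lemma}\label{reduced}
The general fibre of $\sigma_\bl$ is reduced. The same holds for
$\sigma_\bl^\ev$ if $N-2r\le1$.
\end{lemma}

\begin{proof}
We use induction, starting from Lemma \ref{base}. Note that $N-2r$ is the
same for $\bnu$ as for $\bl$. We may therefore choose the frozen coordinates
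so that, besides \eqref{generic}, all the schemes $O(I,\bmu,\bnu)$ are
reduced.

By Lemma \ref{residue} and Proposition \ref{ends}, every $\Gamma$ which
dominates $L$ has $n_\Gamma=1$. So the fibre over a general point of $L$ is
reduced. For a finite flat morphism, having a reduced fibre is an open
condition on the base.
\end{proof}

In view of Proposition \ref{finite} and Lemma \ref{reduced}, only the trace
formulas remain. We check that the traces satisfy the recursions of Theorem
\ref{rec}.

\begin{proof}[Proof of Theorem \ref{main}]
For $I\subset\{1,\dots,N\}$ with $|I|=m$, put
\[
T_I=\frac1{(m-1)!}\sum C_{\alpha_1}\cdots C_{\alpha_{m-1}},\qquad
K_I=\sum_{a\in I,\ b\notin I}C_{\{a,b\}},
\]
where the first sum is over the ordered spanning trees on $I$. Let $T$ be
$T_I$ for the full set. The claimed degree is
$\mathsf d(\bl)=\frac1N\Tr(T\,|\,H(\bl))$. For $N=1$ it equals $1$, in
agreement with Lemma \ref{base}.

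Deleting the first edge of an ordered spanning tree leaves trees on two
complementary sets $I$ and $I^c$. Operators attached to these two sets
commute. Counting the shuffles of the two lists of edges, we obtain
\[
(N-1)T=\sum_{\{I,I^c\}}K_IT_IT_{I^c}.
\]
Restrict each factor $V_{\lambda_p}$ to $GL(I)\times GL(I^c)$. Then $H(\bl)$
becomes the direct sum of the spaces $H(\bmu)\otimes H(\bnu)$, with
multiplicities $c^\bl_{\bmu\bnu}$. On such a summand $K_I$ acts by
$\frac12\sum_p(\cas\lambda_p-\cas\mu_p-\cas\nu_p)=\kappa$. Taking traces
gives
\[
N(N-1)\,\mathsf d(\bl)=\frac12\sum_{m=1}^{N-1}\binom Nm m(N-m)
\sum_{\bmu,\bnu}c^\bl_{\bmu\bnu}\,\kappa\,\mathsf d(\bmu)\,\mathsf d(\bnu).
\]
Since $\binom Nmm(N-m)=N(N-1)\binom{N-2}{m-1}$, this is \eqref{recA}. The
theorem follows by induction on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-even}]
Put $T^\ev=\frac1{r!}\sum C^\ev_{\alpha_1}\cdots C^\ev_{\alpha_r}$ and
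$\mathsf d^\ev(\bl)=\Tr(T^\ev\,|\,H^\ev(\bl))$. For $r=0$ the operator is
the identity, and the formula is Lemma \ref{base}.

Let $r\ge1$. The forms of $\alpha_2,\dots,\alpha_r$ cut out a line in
$\C^r$. It is spanned by a vector with $c_a=1,-1,0$ on sets $I,-I,I_0$.
Here we no longer require $1\in I$, and there are $2^{m-1}\binom rm$ such
lines with $|I|=m$. Fix one of them.

Restrict each factor $p\in E^+$ to $GL(I)\times GL(-I)\times GL(I_0)$, and
each factor $w$ to the centralizer of $\iota_w$ in this group. Then
$H^\ev(\bl)$ becomes the direct sum of the spaces
$H(\bmu)\otimes H^\ev(\bnu)$, with multiplicities $b^\bl_{\bmu\bnu}$. For
$a,b\in I$, the elements $2F_{ab}=2F_{-a,-b}$ are the matrix units of the
diagonal $\mathfrak{gl}_m$. Hence $C^\ev_{\{a,b\}}+C^\ev_{\{-a,-b\}}$ acts
as the operator \eqref{C} for $\bmu$. For $a,b\in I_0$, the operator
$C^\ev_{\{a,b\}}$ acts as \eqref{Cev} for $\bnu$.

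An independent list of $r-1$ pairs vanishing on our line is a shuffle of two
lists. The first is a spanning tree on $I$, with each edge taken either as
$\{a,b\}$ or as $\{-a,-b\}$. The second is an independent list of $r-m$
pairs in $I_0$. As before, this gives
\[
rT^\ev=\sum_{\text{lines}}K_I^\ev\,T_I\,T^\ev_{I_0}.
\]
Here $T_I$ and $T^\ev_{I_0}$ are the operators for $\bmu$ and $\bnu$, and
$K_I^\ev$ is the sum of the $C_\alpha^\ev$ over the pairs contained in none
of $I,-I,I_0$.

We compute $K_I^\ev$ on the summand $(\bmu,\bnu)$. A factor $p\in E^+$
contributes
\[
\tfrac12\big(\cas\lambda_p-\cas\mu_p-\cas\mu_{-p}-\cas\nu_p\big).
\]
In a factor $w$, the sum of $F_{ab}F_{ba}$ over all $a,b\in\cI$ acts by
$\cas\lambda_w^++\cas\lambda_w^-$. The sum over $I_0$ acts by
$\cas\nu_w^++\cas\nu_w^-$. The sums over $I$ and over $-I$ each act by
$\frac14\cas\mu_w$. Finally, $\sum_{a\in I}2F_{a,-a}$ acts by
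$|\lambda_w^+|-|\lambda_w^-|-|\nu_w^+|+|\nu_w^-|$. By \eqref{cas}, applied
to $\lambda_w$ and to $\nu_w$, the factor $w$ therefore contributes
\[
\tfrac14\cas\lambda_w-\tfrac12\cas\mu_w-\tfrac14\cas\nu_w .
\]
The total is $\kappa^\ev$.

By Theorem \ref{main}, the trace of $T_I$ on $H(\bmu)$ is
$m\deg\sigma_\bmu$. Thus
\[
r\,\mathsf d^\ev(\bl)=\sum_{m=1}^r2^{m-1}\binom rm m\sum_{\bmu,\bnu}
b^\bl_{\bmu\bnu}\,\kappa^\ev\deg\sigma_\bmu\;\mathsf d^\ev(\bnu).
\]
This is \eqref{recB}, and induction on $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\Phi=\prod_j(\wp(z)-\wp(p_j))^{l_j}$. Multiplication by $\Phi$ turns
\eqref{GLE} into an even Picard equation. Its type has
$\lambda_{\pm p_j}=(2l_j,0)$ and $\lambda_{\omega_k/2}=(n_k,-n_k)$, except
that both entries of $\lambda_0$ are lowered by $2\sum l_j$.

Conversely, the Wronskian of an even Picard equation of this type is even or
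odd and has the divisor of $\Phi^2$. So it is a constant multiple of
$\Phi^2$, and division by $\Phi$ gives an equation \eqref{GLE}. The addition
map of \eqref{GLE} is thus $\sigma^\ev_\bl$.

All $\delta_w$ vanish, so $r=1$ and the general fibre is reduced. By
\eqref{total}, $H^\ev(\bl)=V^\ev(\bl)$, which has dimension
$\prod(2l_j+1)$. The degree is the trace of $C^\ev_{\{1,-1\}}$ on this
space.

In the factor $w=\omega_k/2$, the element $2F_{1,-1}$ acts by
$x=\lambda_w^+-\lambda_w^-$, where $|2x-1|=2n_k+1$. So this factor
contributes the scalar $x(x-1)/2=n_k(n_k+1)/2$. The factor $p_j$ contributes
an operator with eigenvalues $l_j(l_j+1)-i^2$ for $i=-l_j,\dots,l_j$. Their
mean is $\frac23l_j(l_j+1)$, and the formula follows.
\end{proof}

\begin{remark}
We give two cases of Theorem \ref{main} in closed form.

(a) Suppose that $Nn$ distinct points have signature $(1,0,\dots,0)$ and one
further point has signature $(-n,\dots,-n)$. Then
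$\dim H(\bl)=(Nn)!/(n!)^N$, and every $C_\alpha$ acts on $H(\bl)$ as the
scalar $n$. Cayley's formula for the number of trees gives
\[
\deg\sigma_\bl=N^{N-3}\,n^{N-1}\,\frac{(Nn)!}{(n!)^N}.
\]

(b) Let $N=3$, with a single singular point of signature
$(\lambda_1,\lambda_2,\lambda_3)$. The interlacing rule for
$GL_2\subset GL_3$ and \eqref{recA} give
\[
\deg\sigma_\bl=\sum_{j=|\lambda_2|}^{\min(\lambda_1,-\lambda_3)}
\frac{j(j+1)}2\big(q(\bl)-j(j+1)\big).
\]
\end{remark}

\begin{thebibliography}{99}
\bibitem{CEO} O. Chalykh, P. Etingof and A. Oblomkov, \emph{Generalized
Lam\'e operators}, Comm. Math. Phys. 239 (2003), 115--153.
\bibitem{CKL} Z. Chen, T.-J. Kuo and C.-S. Lin, \emph{The geometry of
generalized Lam\'e equation, I}, J. Math. Pures Appl. 127 (2019), 89--120;
arXiv:1708.05306.
\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu, \emph{A theory of
generalized Lam\'e curves}, arXiv:2604.21880.
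\bibitem{FV} G. Felder and A. Varchenko, \emph{Three formulas for
eigenfunctions of integrable Schr\"odinger operators}, arXiv:hep-th/9511120.
\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{Kr} I. M. Krichever, \emph{Elliptic solutions of the
Kadomtsev--Petviashvili equation and integrable systems of particles},
Funct. Anal. Appl. 14 (1980), 282--290.
\bibitem{KL} T.-J. Kuo and X. Liang, \emph{Componentwise geometry and
monodromy of generalized Lam\'e equations}, arXiv:2608.22243.
\bibitem{LW} C.-S. Lin and C.-L. Wang, \emph{Mean field equations,
hyperelliptic curves and modular forms: II}, J. \'Ec. polytech. Math. 4
(2017), 557--593.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Schubert
calculus and representations of the general linear group}, J. Amer. Math.
Soc. 22 (2009), 909--940; arXiv:0711.4079.
\bibitem{Pu} K. Purbhoo, \emph{Wronskians, cyclic group actions, and ribbon
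tableaux}, Trans. Amer. Math. Soc. 365 (2013), 1977--2030.
\bibitem{ThV} D. Thompson and A. Varchenko, \emph{Dynamical elliptic Bethe
algebra, KZB eigenfunctions, and theta-polynomials}, arXiv:1810.09001.
\bibitem{TV} A. Treibich and J.-L. Verdier, \emph{Rev\^etements
exceptionnels et sommes de 4 nombres triangulaires}, Duke Math. J. 68
(1992), 217--236.
\end{thebibliography}
\end{document}
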